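# Emergent Dilatation Operators on Coincident Giant Gravitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one loop dilatation operator of $U(N)$ $\mathcal N=4$ super Yang-Mills theory, acting on operators in the $SU(2)$ sector that are dual to $p$ coincident giant gravitons. Earlier analytic treatments truncate to Young diagrams with $p$ long rows or columns and assume that the giants are well separated. They find decoupled oscillators. We remove both approximations, for every $p$ and every size of the giants, keeping the number of excitations fixed. We prove that as $N\to\infty$ the dilatation operator becomes the full nonplanar one loop dilatation operator of a $U(p)$ theory: that of the $SU(2)$ sector for AdS giants, and that of the $sl(2)$ sector for sphere giants. For two AdS giants this establishes the known oscillator frequencies and fixes the zero point energies. For sphere giants the truncation fails at leading order. The two impurity levels $(8k+8)g_{YM}^2$ are replaced by $(8k+12)g_{YM}^2$, and three impurities produce towers with spacing $6g_{YM}^2$.

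## 1. Introduction

In the planar limit, the one loop anomalous dimensions of $\mathcal N=4$ super Yang-Mills theory are the energies of an integrable spin chain [1]. Operators dual to giant gravitons have a dimension of order $N$ [2], and nonplanar diagrams contribute to them at leading order. Restricted Schur polynomials [3] provide an orthogonal basis in which their mixing can be studied.

Building on the numerical work [4], Carlson, de Mello Koch and Lin [5] considered polynomials labeled by Young diagrams with two long rows (AdS giants) or two long columns (sphere giants). In both cases they found decoupled oscillators whose frequencies are multiples of $8g_{YM}^2$. This was extended to $p$ giants [6] and to higher loops [7]. The resulting Hamiltonian was matched to a $U(p)$ gauge theory on its Coulomb branch, where only $U(1)^p$ survives [8]. Subleading interactions of two separated giants were found in [9].

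Two approximations underlie this body of work. The first is a truncation: mixing with diagrams that have extra rows or columns is dropped. The second is the displaced corners approximation, in which the long rows or columns have very different lengths. Neither is controlled for the low lying levels. These levels describe giants that nearly coincide, and their spacing is only of order $g_{YM}^2$. Coincident giants are expected to carry a nonabelian $U(p)$ theory [10]. Evidence comes from index computations [11] and, for AdS giants, from a classical comparison with the nonabelian DBI action [12]. To our knowledge, its quantum Hamiltonian has not been derived from the $U(N)$ dilatation operator.

In this article we give that derivation, using neither approximation. We construct an asymptotically isometric map from the Fock space of a $U(p)$ theory into the operators of the $U(N)$ theory. We then prove that it intertwines the two one loop dilatation operators. Sphere giants and AdS giants lead to different sectors of the $U(p)$ theory.

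The logic is as follows. We write the dilatation operator as $B^\dagger B$, and represent the giants by an integral over auxiliary vectors. The operator $B$ cuts an open string in two. By a Schwinger-Dyson equation, $B^\dagger$ joins two strings. Along the way both produce strings with energy of order $g_{YM}^2N$, which we show can be discarded.

Several of the tools are known. The factorization $B^\dagger B$ reflects the supersymmetry of [13]. The auxiliary integral and its saddle point analysis follow [14], and its Schwinger-Dyson equations are the open loop equations of [11, 15]. Our vacua are the coherent states of [16, 17]. Our open string words are the Cuntz coherent states of [18], where single strings between giants were treated at order $g_{YM}^2N$.

Section 2 defines the operators and states the result. Section 3 collects the large $N$ simplifications. Sections 4 and 5 compute the dilatation operator for AdS giants and sphere giants. In section 6 we diagonalize it for two giants and compare with [5]. Section 7 is a discussion, and two estimates are proved in the appendices.

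## 2. Coincident Giant Gravitons

In this section we construct operators dual to $p$ coincident giants with excitations, and state how the dilatation operator acts on them.

### 2.1 The Dilatation Operator

Let $\mathcal H$ be the space of $U(N)$ invariant holomorphic functions of $Z$ and $Y$, with the free field inner product. Each matrix entry has unit norm, and $(\partial_Z)^i_j=\partial/\partial Z^j_i$. In the normalization of [5], the one loop dilatation operator [19] is
$$D=g_{YM}^2H,\qquad H=-\mathrm{Tr}\,[Y,Z][\partial_Y,\partial_Z].$$
It conserves the number $n$ of $Z$s and the number $m$ of $Y$s.

Introduce a third matrix $\Theta$ for bookkeeping, and let $\mathcal H'$ be the space of invariants linear in $\Theta$. Define
$$B=\mathrm{Tr}\,\Theta[\partial_Z,\partial_Y]:\mathcal H\to\mathcal H',\qquad B^\dagger=\mathrm{Tr}\,[Y,Z]\partial_\Theta:\mathcal H'\to\mathcal H .$$
Then $H=B^\dagger B$. The operator $Q=B+B^\dagger$ on $\mathcal H\oplus\mathcal H'$ is a direct sum of finite Hermitian matrices, and $Q^2=H$ on $\mathcal H$. We write $(z,y,\theta)=(Z,Y,\Theta)/\sqrt N$.

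### 2.2 Operators dual to $p$ Coincident Giants

Fix $p$ and a position $\xi$ for the giants. Let $\varphi$ be an $N\times p$ matrix and $\bar\varphi$ a $p\times N$ matrix. There are two cases:

* **AdS giants:** $\epsilon=+1$, $\xi>1$, the entries of $\varphi$ are complex numbers, and $\bar\varphi=\varphi^\dagger$.
* **Sphere giants:** $\epsilon=-1$, $0\le\xi<1$, and the entries of $\varphi,\bar\varphi$ are Grassmann numbers.

Put $\kappa=|1-\xi^2|^{1/2}$, and write $\mathrm{tr}$ for the $p\times p$ trace. To a word $W$ in $z,y,\theta$ we attach an open string $S(W)=\bar\varphi W\varphi$, which is a $p\times p$ matrix. Define
$$\rho=\bar\varphi\varphi-\sqrt N\xi,\qquad [\![G]\!]=c_N\int d\bar\varphi\,d\varphi\;e^{\epsilon\sqrt N\,\mathrm{tr}\,S(z-\xi)}\,G. \tag{2.1}$$

The dependence of $G$ on $\rho$ is described by a matrix oscillator $a_0$:
$$\begin{aligned}\text{AdS:}&\quad a_0^\dagger=-\partial_\rho,& a_0&=\rho,& |0\rangle&=\delta(\rho),\\ \text{sphere:}&\quad a_0^\dagger=\rho,& a_0&=\partial_\rho,& |0\rangle&=1.\end{aligned}$$
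Below, $f(\rho)$ always means a polynomial in $a_0^\dagger$ acting on $|0\rangle$. The constant $c_N$ gives $[\![\,|0\rangle]\!]$ unit norm. This vacuum is proportional to $\det(Z-\sqrt N\xi)^p$ for sphere giants. For AdS giants it is the coherent state of [17] with $p$ equal eigenvalues.

Further matrix oscillators are represented by strings:
$$a_k^\dagger=A_k\equiv\kappa^{-1}S(w_k),\qquad w_1=y,\qquad w_{k+1}=w_k\,\gamma\, y,\qquad \gamma=\frac{\kappa}{1-\xi z}, \tag{2.2}$$
with $(a_k)^a_b=\partial/\partial(A_k)^b_a$. For AdS giants we use only $k=1$. For sphere giants we use all $k\ge1$; we expand $G$ in powers of $z$ and drop terms with more than $N^{1/4}$ letters $z$.

Let $\mathcal F$ be the space of $U(p)$ invariant polynomials in the $a_k^\dagger$, $k\geq 0$, acting on $|0\rangle$, with the Fock inner product. For $v\in\mathcal F$ set $J_Nv=[\![v]\!]$. Each $a_k^\dagger$ contributes $k$ impurities $Y$.

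Suppose $v$ involves only $a_0^\dagger$ and $a_1^\dagger$. Then $Z$ and $Y$ enter only through $\bar\varphi Z\varphi$ and $\bar\varphi Y\varphi$. Products of entries of $\varphi$ contain only $U(N)$ representations with at most $p$ rows (commuting case) or $p$ columns (Grassmann case). So $J_Nv$ is then a combination of the restricted Schur polynomials kept in [5, 6].

### 2.3 The Emergent Dilatation Operator

Define the operator $h$ on $\mathcal F$ by
$$\text{AdS:}\quad h=\mathrm{tr}\,[a_1^\dagger,a_0^\dagger][a_0,a_1], \tag{2.3}$$
$$\text{sphere:}\quad h=\sum_{l\ge1}\frac1l\,\mathrm{tr}\,q_l^\dagger q_l,\qquad q_l=\sum_{k\ge0}:\![a_k^\dagger,a_{k+l}]\!:. \tag{2.4}$$
The brackets are matrix commutators.

The operator (2.3) is $H$ itself, with $N$ replaced by $p$. The operator (2.4) is the nonplanar one loop dilatation operator of the $sl(2)$ sector [20] at rank $p$, in the form found in [21]. There $a_k^\dagger$ creates a scalar with $k$ covariant derivatives. Both operators conserve $m$ and the total number of quanta, so $\mathcal F$ is spanned by eigenvectors of $h$.

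**Theorem.** *Fix $p$ and $\xi$. For all $v,v'\in\mathcal F$ and every bounded continuous function $F$, as $N\to\infty$,*
$$\langle J_Nv',J_Nv\rangle\to\langle v',v\rangle, \tag{2.5}$$
$$\|F(H)J_Nv-J_NF(h)v\|\to0, \tag{2.6}$$
$$\|(n-p\kappa^2N)J_Nv\|=O(\sqrt N). \tag{2.7}$$

Here $H$ is the exact operator on all of $\mathcal H$. Since $H$ commutes with $n$, every eigenvalue of $h$ is a limit of exact one loop eigenvalues of operators with $n/N\to p\kappa^2$. Taking $F(H)=e^{-itH}$ shows that time evolution converges as well.

## 3. Simplifications at Large $N$

We first describe the two point functions of the operators (2.1) and the action of $B$ and $B^\dagger$ on them. We then identify the terms that may be dropped.

### 3.1 Two Point Functions

Call a word *marked* if it contains $y$ or $\theta$. Call it *reduced* if its first and last letters are each $y$ or $\theta$. A *monomial* is a product of one $f(\rho)$, entries of strings $S(W)$ with $W$ marked, and traces of nonempty words.

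**Lemma 1.** *(i) Every fixed monomial $G$ has $\|[\![G]\!]\|=O(1)$.*

*(ii) On polynomials in $a_0^\dagger$ and the $\kappa^{-1}S(W)$, with $W$ reduced, the inner product converges to a Fock inner product with the projector onto $U(p)$ singlets inserted. The Fock space has one independent matrix oscillator for $a_0$ and one for each $W$.*

**Lemma 2.** *Consider sphere giants. Fix $f$, and bound the number of factors and the number of letters $y,\theta$. There is a constant $C$ such that all monomials with at most $2N^{1/4}$ letters $z$ obey $\|[\![G]\!]\|\le C$ if they have no factor $\mathrm{Tr}\,z^j$. If they have one such factor, they obey $\|[\![G]\!]\|\le C\sqrt N$.*

These are proved in Appendices A and B.

For AdS giants we only meet finite sums of monomials. For sphere giants we meet series, and we call a series *regular* if:

* it involves finitely many $f$ and no factor $\mathrm{Tr}\,z^j$;
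* the numbers of factors and of letters $y,\theta$ are bounded;
* the sum of the moduli of the coefficients with $d$ letters $z$ decays exponentially in $d$.

Polynomials in the $A_k$ are regular because $\xi<1$. By Lemma 2 a regular series has bounded norm. Moving its cutoff by a finite amount changes it by less than any power of $N$. We may therefore work term by term and ignore the cutoff. From now on $G$ denotes a finite sum or a regular series.

Lemma 1(ii) extends to regular series by dominated convergence. The squares of the Taylor coefficients of $\gamma$ sum to $\kappa^2/(1-\xi^2)=1$, and different $A_k$ involve different words. This proves (2.5).

### 3.2 Loop Equations

Let $w$ be a word and $e$ a constant $p\times p$ matrix. The variations $\Delta\varphi=w\varphi e$ and $\bar\Delta\bar\varphi=e\bar\varphi w$ act as derivations, with
$$\Delta\rho=S(w)e,\quad \Delta S(W)=S(Ww)e,\quad \bar\Delta\rho=eS(w),\quad\bar\Delta S(W)=eS(wW).$$
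Each has Jacobian term $\epsilon\,\mathrm{tr}\,e\,\mathrm{Tr}\,w$. Integration by parts in (2.1) gives
$$\begin{aligned}\epsilon\sqrt N\,[\![\mathrm{tr}\big(eS((z-\xi)w)\big)G]\!]&=-[\![(\epsilon\,\mathrm{tr}\,e\,\mathrm{Tr}\,w+\Delta)G]\!],\\ \epsilon\sqrt N\,[\![\mathrm{tr}\big(eS(w(z-\xi))\big)G]\!]&=-[\![(\epsilon\,\mathrm{tr}\,e\,\mathrm{Tr}\,w+\bar\Delta)G]\!].\end{aligned}\tag{3.1}$$

The operator $n$ inserts $\epsilon\sqrt N\,\mathrm{tr}\,S(z)$ and also counts the letters $z$ in $G$. By (3.1) with $w=e=1$, the insertion equals
$$\epsilon pN(\xi^2-1)+\epsilon\sqrt N\xi\,\mathrm{tr}\rho-\Delta .$$
Here $\Delta\rho=\sqrt N\xi+\rho$ and $\epsilon(\xi^2-1)=\kappa^2$. This proves (2.7).

### 3.3 Action of $B$ and $B^\dagger$

The operator $B^\dagger$ replaces $\theta$ by $\sqrt N[y,z]$. Let $w$ be a word in $y,z$, and let $w^\theta$ be the sum over all ways of replacing one $y$ by $\theta$. Then $B^\dagger$ sends $w^\theta$ to $\sqrt N[w,z]$. Subtracting the two equations (3.1), we obtain for $G$ without $\theta$ the exact identity
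$$B^\dagger[\![\mathrm{tr}\big(eS(w^\theta)\big)G]\!]=\epsilon\,[\![(\Delta-\bar\Delta)G]\!]. \tag{3.2}$$

Now let $G$ be built from $f(\rho)$ and strings of reduced words in $y,z$. The operator $B=N^{-1/2}\,\mathrm{Tr}\,\theta[\partial_z,\partial_y]$ produces three kinds of terms.

1. If $\partial_z$ acts on the exponential, one $y$ is replaced by $\theta\varphi\bar\varphi-\varphi\bar\varphi\theta$. This cuts a string in two. An empty piece gives $S(1)=\sqrt N\xi+\rho$.
2. If the derivatives act on adjacent letters and close an empty index loop, $yz$ is replaced by $\sqrt N\theta$, or $zy$ by $-\sqrt N\theta$.
3. Every other term is $N^{-1/2}$ times a monomial with at most one trace. Its open strings are still marked, because the original words begin and end with $y$.

A monomial with $d$ letters $z$ yields $O(d)$ terms of the third kind. Each tends to zero by Lemma 1, and for sphere giants each is uniformly bounded by Lemma 2. Their total therefore tends to zero, and
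$$B[\![G]\!]=\sqrt N\,[\![b_0G]\!]+[\![b_1G]\!]+o(1). \tag{3.3}$$

The derivations $b_0$ and $b_1$ annihilate $\rho$. For $W=yg_1(z)y\cdots g_{k-1}(z)y$ they are given by
$$b_0S(W)=\sum_{i=1}^{k-1}\Big(S(\cdots\theta\,(\nabla g_i)\,y\cdots)-S(\cdots y\,(\nabla g_i)\,\theta\cdots)\Big),\qquad \nabla g=\frac{g(z)-g(0)}{z}-\xi g(z), \tag{3.4}$$
$$b_1S(W)=\sum_{W=W_1yW_2}\Big(S(W_1\theta)S(W_2)-S(W_1)S(\theta W_2)\Big). \tag{3.5}$$
In (3.4) only the $i$th site and its two neighbors change. The terms $-\xi g$ telescope to the two boundary terms coming from $S(1)$. In (3.5), $S(1)$ is to be read as $\rho$.

### 3.4 Heavy States

Write $\Psi_N\simeq0$ if $\|(Q-i)^{-1}\Psi_N\|\to0$. This holds if $\|\Psi_N\|\to0$. It also holds if $\Psi_N=N^{-1/2}Q\Phi_N$ with $\Phi_N$ bounded. Informally, such a state is either small or has energy tending to infinity.

We need three rules, valid for any entry of the strings shown:
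$$[\![S((z-\xi)W)G]\!]\simeq0\simeq[\![S(W(z-\xi))G]\!]\qquad(W\text{ marked}), \tag{3.6}$$
$$[\![b_0G]\!]\simeq0\qquad(G\text{ as in (3.3)}), \tag{3.7}$$
$$[\![S(V(z-\xi)W)G]\!]\simeq0\qquad(V,W\text{ marked, no }\theta\text{ present}). \tag{3.8}$$

Rule (3.6) follows from (3.1), whose right hand sides are bounded. Rule (3.7) follows on dividing (3.3) by $\sqrt N$. For (3.8), write
$$V(z-\xi)W=[V,z]W+(z-\xi)VW.$$
The first term gives $N^{-1/2}B^\dagger[\![S(V^\theta W)G]\!]$, and the second is covered by (3.6).

In the next two sections we find, for each $v\in\mathcal F$, states $\Phi\in\mathcal H'$ with
$$BJ_Nv\simeq\Phi,\qquad B^\dagger\Phi\simeq J_Nhv. \tag{3.9}$$

This implies (2.6). It is enough to consider $hv=Ev$, for which
$$(H-E)J_Nv=Q(BJ_Nv-\Phi)+(B^\dagger\Phi-EJ_Nv).$$
Apply $(Q^2+1)^{-1}=(Q+i)^{-1}(Q-i)^{-1}$. Both $Q(Q+i)^{-1}$ and $(Q+i)^{-1}$ have norm at most one, so
$$\|(H-E)(H+1)^{-1}J_Nv\|\to0.$$
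On $\lambda\ge0$, the function $|\lambda-E|/(\lambda+1)$ is bounded away from zero outside any neighborhood of $E$. The spectral weight of $J_Nv$ outside that neighborhood therefore tends to zero, which gives (2.6).

## 4. The Dilatation Operator for AdS Giants

For AdS giants the only string in $v$ is $A_1$. We show that the longer string produced by $B^\dagger$ is heavy, which establishes (3.9) with $h$ given by (2.3).

Let $C=\kappa^{-1}S(\theta)$. Since $A_1$ contains no $z$, only $b_1$ contributes to (3.3), and $b_1A_1=[C,\rho]$. With $\rho=a_0$ we have exactly
$$BJ_Nv=\Phi\equiv[\![\mathrm{tr}\big(C[a_0,a_1]\big)v]\!].$$

Now use (3.2) with $w=y$. Acting with $B^\dagger$ replaces $\mathrm{tr}(eC)$ by the derivation $\kappa^{-1}(\Delta-\bar\Delta)$, which acts as
$$\rho\mapsto[A_1,e],\qquad A_1\mapsto\kappa^{-2}[S(yy),e].$$

For any fixed $K$, the polynomial $1-(z/\xi)^K$ is divisible by $z-\xi$. By (3.8),
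$$[\![S(yy)G]\!]\simeq\xi^{-K}[\![S(yz^Ky)G]\!].$$
By Lemma 1(ii), the limiting norm of $[\![S(yz^Ky)G]\!]$ does not depend on $K$. Since $\xi>1$ and $K$ is arbitrary, $[\![S(yy)G]\!]\simeq0$.

What remains of the derivation is $\mathrm{tr}([A_1,e]\partial_\rho)=\mathrm{tr}(e[a_1^\dagger,a_0^\dagger])$. Letting $e$ run over the matrix units gives
$$B^\dagger\Phi\simeq J_N\,\mathrm{tr}\,[a_1^\dagger,a_0^\dagger][a_0,a_1]\,v .$$
This proves the theorem for AdS giants.

## 5. The Dilatation Operator for Sphere Giants

For $\xi<1$ the string $S(yy)$ is not heavy, and there is one light string $A_k$ for every $k$. We show that $B$ and $B^\dagger$ act on these strings through $q_l$ and $q_l^\dagger$.

We use three elementary identities:
$$\nabla\gamma=0,\qquad \nabla\frac{\kappa z}{(1-\xi z)^2}=\gamma,\qquad \kappa\gamma-1=\frac{\xi(z-\xi)}{1-\xi z}. \tag{5.1}$$
Let $C_{l,i}$ be $A_l$ with its $i$th letter $y$ replaced by $\theta$, and set $A_0=\rho$. In this section, a relation $\simeq$ between strings means that it holds inside $[\![\,\cdot\,]\!]$, after multiplication by any polynomial in the $A_k$.

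### 5.1 Cutting Strings

The first identity in (5.1) gives $b_0A_k=0$. So the term of order $\sqrt N$ in (3.3) is absent.

In $b_1A_k$, a piece containing no $\theta$ is either $\rho$, or $S(\gamma w_j)$, or $S(w_j\gamma)$. By (3.6) and the third identity, the last two may be replaced by $\kappa^{-1}S(w_j)=A_j$. Hence
$$b_1A_k\simeq\sum_{l=1}^k\big(C_{l,l}A_{k-l}-A_{k-l}C_{l,1}\big).$$

Next replace the $i$th factor $\gamma$ in $A_l$ by $\kappa z/(1-\xi z)^2$. By the second identity, $b_0$ maps this string to $C_{l,i}-C_{l,i+1}$. Rule (3.7) then shows that the position of $\theta$ does not matter:
$$C_{l,i}\simeq C_l\equiv\frac1l\sum_{j=1}^lC_{l,j}=\frac{1}{l\kappa}S(w_l^\theta). \tag{5.2}$$
Therefore $b_1A_k\simeq\sum_{l\le k}[C_l,A_{k-l}]$, and
$$BJ_Nv\simeq\Phi\equiv\sum_{l\ge1}[\![\mathrm{tr}(C_l\,q_l)\,v]\!].$$
Only finitely many $l$ contribute.

### 5.2 Joining Strings

Use (3.2) with $w=w_l$ and $\epsilon=-1$. Acting with $B^\dagger$ replaces $\mathrm{tr}(eC_l)$ by $1/l$ times the derivation $\kappa^{-1}(\bar\Delta-\Delta)$. This derivation acts as
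$$A_0\mapsto[e,A_l],\qquad A_k\mapsto\kappa^{-2}\big(eS(w_lw_k)-S(w_kw_l)e\big)\quad(k\geq1).$$

At the junction of $w_k$ and $w_l$, rule (3.8) and the third identity in (5.1) allow us to replace $1$ by $\kappa\gamma$. Thus
$$S(w_kw_l)\simeq\kappa S(w_{k+l})=\kappa^2A_{k+l}.$$
The derivation becomes $A_k\mapsto[e,A_{k+l}]$ for every $k\ge0$, which is the operator $\mathrm{tr}(e\,q_l^\dagger)$. We conclude that
$$B^\dagger\Phi\simeq J_N\sum_{l\ge1}\frac1l\,\mathrm{tr}\,q_l^\dagger q_l\;v .$$

This proves the theorem for sphere giants. The factor $1/l$, which produces the harmonic numbers of the $sl(2)$ sector, comes from the average in (5.2).

## 6. Diagonalization of the Dilatation Operator

We now set $p=2$ and compare with [5]. Energies are in units of $g_{YM}^2$.

The traces $\mathrm{tr}\,a_k^\dagger$ drop out of $h$. Write the traceless parts as $\boldsymbol\sigma\cdot\mathbf x_k/\sqrt2$, with $\mathbf x_k$ three-vectors, and put $x_{kl}=\mathbf x_k\cdot\mathbf x_l$. Let $m'\le m$ be the number of impurities carried by the traceless parts.

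### 6.1 Two AdS Giants

Here $h=2(\mathbf x_0\times\mathbf x_1)\cdot(\boldsymbol\partial_0\times\boldsymbol\partial_1)$. The singlets are the polynomials in $x_{00},x_{01},x_{11}$. Under the $GL(2)$ that mixes $\mathbf x_0$ and $\mathbf x_1$, they contain each representation $(2a,2b)$ with $a\ge b\ge0$ exactly once.

By the Capelli identity, $h/2$ acts on the representation $(\lambda_1,\lambda_2)$ as $\lambda_2(\lambda_1+1)$. The complete spectrum is therefore
$$E=4b(2a+1),\qquad 2b\le m'\le 2a . \tag{6.1}$$

At fixed $b$ and $m'$, increasing $a$ gives a tower with spacing $8b$. For given $m$, the number of such towers is $m-2b+1$. These are the frequencies and degeneracies of [5]. The formula also gives every zero point energy. For $m=2$ the nonzero levels are $12,20,28,\dots$, in agreement with the numerical levels reported in section 3.2 of [5].

### 6.2 Two Sphere Giants

Here
$$h=2\sum_l\frac1l\,\mathbf q_l^\dagger\cdot\mathbf q_l,\qquad \mathbf q_l=\sum_k\mathbf x_k\times\boldsymbol\partial_{k+l},\qquad \mathbf q_l^\dagger\cdot\mathbf V=-\sum_k\mathbf x_{k+l}\cdot(\boldsymbol\partial_k\times\mathbf V).$$

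First we recover the truncated problem. For $v,v'$ built from $a_0^\dagger$ and $a_1^\dagger$, we have exactly $BJ_Nv=[\![\mathrm{tr}(C_1q_1)v]\!]$. Lemma 1(ii) then gives
$$\langle J_Nv',HJ_Nv\rangle\to\langle v',hv\rangle.$$
So restricting $H$ to these two column operators amounts to deleting all $\mathbf x_k$ with $k\ge2$.

**Two impurities.** For $m'=2$ and $2k+2$ quanta, $\mathbf q_2$ annihilates every singlet. The image of $\mathbf q_1$ is spanned by $\mathbf V=x_{00}^k\,\mathbf x_0\times\mathbf x_1$. The only eigenvector with nonzero energy is thus
$$\Omega=\mathbf q_1^\dagger\cdot\mathbf V=(2k+2)x_{00}^kx_{11}-2k\,x_{00}^{k-1}x_{01}^2-2x_{00}^kx_{02}.$$
Since $\mathbf q_1\Omega=(4k+6)\mathbf V$, its energy is
$$E=8k+12,\qquad k=0,1,2,\dots \tag{6.2}$$

Deleting the last term of $\Omega$ gives $8k+8$ instead. These are the sphere giant levels reported in [5]. We now see that they are expectation values. The truncated eigenvector has weight $\frac{2k+2}{2k+3}$ at energy $8k+12$, and weight $\frac1{2k+3}$ at energy zero.

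The failure of the truncation is clearest for maximal giants. Take $\xi=0$, $m=2$ and $n=2N-2$. The only two column diagram is the $N\times2$ rectangle, and it labels exactly two restricted Schur polynomials. By (2.5), for large $N$ their span is that of $J_Nx_{11}$ and $J_N(\mathrm{tr}\,a_1^\dagger)^2$. Start in the first of these states and evolve with $e^{-itH}$. By (2.6), the probability of remaining in the two column space tends to
$$\Big|\tfrac13+\tfrac23e^{-12it}\Big|^2=\frac{5+4\cos12t}{9}.$$
This falls to $1/9$, so the two column operators do not decouple at large $N$.

**Three impurities.** For $m'=3$ and $2k+2$ quanta with $k\geq1$, define
$$\begin{aligned}\Omega_1&=(2k+2)x_{00}^kx_{12}-2k\,x_{00}^{k-1}x_{01}x_{02}-2x_{00}^kx_{03},\\ \Omega_2&=x_{00}^kx_{12}-3x_{00}^{k-1}x_{01}x_{02}+2k\,x_{00}^{k-1}x_{01}x_{11}-2(k-1)x_{00}^{k-2}x_{01}^3 .\end{aligned}$$
Let $\mathbf V_1=x_{00}^k\,\mathbf x_0\times\mathbf x_2$ and $\mathbf V_2=x_{00}^{k-1}x_{01}\,\mathbf x_0\times\mathbf x_1$. Then $\Omega_j=\mathbf q_1^\dagger\cdot\mathbf V_j$ and $\Omega_1=\mathbf q_2^\dagger\cdot\mathbf V$. Direct differentiation gives $\mathbf q_3\Omega_j=0$ and
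$$\mathbf q_1\Omega_1=(2k+4)\mathbf V_1+2k\mathbf V_2,\qquad \mathbf q_2\Omega_1=(2k+4)\mathbf V,$$
$$\mathbf q_1\Omega_2=\mathbf V_1+(4k+3)\mathbf V_2,\qquad \mathbf q_2\Omega_2=\mathbf V.$$
Hence
$$h\Omega_1=(6k+12)\Omega_1+4k\,\Omega_2,\qquad h\Omega_2=3\Omega_1+(8k+6)\Omega_2 .$$
The eigenvalues are $8k+12$ and
$$E=6k+6,\qquad k=1,2,\dots \tag{6.3}$$

The eigenvector for (6.3) is $\Omega_1-2\Omega_2$, and it has a nonzero part built from $\mathbf x_0$ and $\mathbf x_1$ alone. So two column operators have nonzero weight on a tower whose spacing is not a multiple of 8.

## 7. Discussion

We have shown that $p$ coincident giants inherit the one loop dilatation operator of a $U(p)$ theory, with all of its nonabelian interactions. The result does not depend on the size of the giants. It explains why the energies scale as $g_{YM}^2$ rather than $g_{YM}^2N$: they are anomalous dimensions in a theory with 't Hooft coupling $g_{YM}^2p$. This possibility was raised for $p=2$ in [5].

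The two kinds of giant differ in the fate of the string $S(yy)$. On AdS giants it is heavy, so the truncation to $p$ rows is valid on our states. On sphere giants it has a light component, which mixes with the $p$ column operators at the same order as the level spacing. The nonzero levels (6.1) and (6.2) agree for two impurities, which removes the offset between the two systems noted in [5]. From three impurities onward the spectra differ.

There is also a heuristic check against separated giants. Replace $a_0^\dagger$ in (2.4) by a large diagonal matrix with entries $x_i$. A quantum of $a_l^\dagger$ stretched from giant $i$ to giant $j$ then has energy $|x_i-x_j|^2/l$. The $l=1$ term is the oscillator Hamiltonian of [6], and the factor $1/l$ agrees with the open string energies of [18].

For general $p$, our theorem shows that the spectral problem for giants contains the spectral problem of the finite rank theory. Numerical studies of that theory find level statistics typical of chaotic systems [22]. This suggests that the oscillator structure is special to two AdS giants and to well separated giants. We have not proved nonintegrability.

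The theorem holds at one loop, with $p$ and the number of quanta fixed as $N\to\infty$. It does not cover the scaling $m\propto N$ considered in [5], and it gives no rate of convergence. Nor do our states exhaust the low energy spectrum at these charges, which also contains closed strings and other configurations of giants.

## Appendix A. Two Point Functions

We prove Lemma 1. Denote the auxiliary fields of the bra by $\psi,\bar\psi$, and form the $2p\times2p$ matrix
$$\Gamma=\frac1{\sqrt N}\begin{pmatrix}\bar\varphi\varphi&\bar\varphi\psi\\ \bar\psi\varphi&\bar\psi\psi\end{pmatrix}.$$

**Step 1: completing the square.** The $Z$ dependence of the weight in (2.1) is $e^{\mathrm{Tr}Z\varphi\bar\varphi}$. Completing the square in the Gaussian integral over $Z$ produces the factor $e^{\epsilon N\mathrm{tr}\,\Gamma_{12}\Gamma_{21}}$. It also shifts $z\to z+\psi\bar\psi/\sqrt N$ in the ket and $z^\dagger\to z^\dagger+\varphi\bar\varphi/\sqrt N$ in the bra.

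Each use of a shift cuts a word and costs $N^{-1/2}$. Each empty piece is $\sqrt N$ times an entry of $\Gamma$. A trace or marked word that is cut $j$ times has at most $j$ empty pieces, so no positive power of $N$ arises. A reduced word that is cut $j\ge1$ times has at most $j-1$ empty pieces, so such terms are suppressed by $N^{-1/2}$.

**Step 2: Wick contractions.** It remains to contract the nonempty words. With $d$ letters on each side, the propagators give $N^{-d}$. Each closed index loop gives $N$. Each open index line gives $\sqrt N$ times an entry of $\Gamma$.

Assign weight $\frac12$ to each junction of consecutive letters and weight $\frac14$ to each end of an open word. A word with $k$ letters has weight $k/2$, so the total weight is $d$. Index lines alternate between ket and bra, so a closed loop contains at least two junctions and has weight at least $1$. An open line has weight at least $\frac12$. The net power of $N$ is therefore at most zero.

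The power is zero only if every loop has exactly two junctions and no open line contains a junction. Without traces, this means that each string is contracted letter by letter with the conjugate of a string carrying the same word. The pairing of $S(W)^a_b$ with the conjugate of $S(W)^d_c$ is then
$$\epsilon\,(\Gamma_{12})^a_d\,(\Gamma_{21})^c_b. \tag{A.1}$$

**Step 3: the auxiliary fields.** We are left with averages of fixed polynomials $P(\Gamma)$. Generate $f$ by differentiating $e^{\mathrm{tr}\,ua_0^\dagger}|0\rangle$ at $u=0$. This state is $e^{\mathrm{tr}\,u\rho}$ for sphere giants and $\delta(\rho-u)$ for AdS giants. Let $u'$ be the adjoint of the corresponding source in the bra. Up to a constant, the average is
$$e^{-\sqrt N\xi\,\mathrm{tr}(u+u')}\int dr\;e^{\epsilon N\mathrm{tr}\,r^\dagger r}(\det M)^{N'}P_N,\qquad M=\begin{pmatrix}\xi+\frac{u}{\sqrt N}&r\\ \epsilon r^\dagger&\xi+\frac{u'}{\sqrt N}\end{pmatrix}, \tag{A.2}$$
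where $r$ is a complex $p\times p$ matrix. This arises as follows in the two cases.

* For AdS giants, Lebesgue measure on $(\varphi,\psi)$ induces the Wishart measure $(\det\Gamma)^{N-2p}d\Gamma$ on positive matrices. The delta functions set $\Gamma=M$. So $N'=N-2p$, $P_N=P(M)$, and the domain is $M>0$.
* For sphere giants, $r$ is a Hubbard-Stratonovich field for the quartic term. The fermions then have weight $e^{N\mathrm{tr}M\Gamma}$. So $N'=N$, and $P_N$ is $P(M^{-1})$ plus polynomials in $M^{-1}$ with coefficients $O(1/N)$.

Write $r=Us$ with $U$ unitary and $s\ge0$, and put $\tau=\xi^2-\epsilon s^2$. The measure is proportional to $dU\,d\tau$. At $u=u'=0$ the weight is $(\det\tau)^{N'}e^{-N\mathrm{tr}\,\tau}$. It concentrates at $\tau=1$, that is $s=\kappa$, which is an interior point of the domain in both cases.

Let $\tilde u=U^\dagger uU$. Conjugating $M$ by $\mathrm{diag}(U,1)$ replaces $r$ by $s$ and $u$ by $\tilde u$. At zero sources the inverse of the conjugated matrix is
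$$\begin{pmatrix}\xi&-s\\-\epsilon s&\xi\end{pmatrix}\tau^{-1}.$$
Set $\tau=1+\eta/\sqrt N$, expand $N\log\det M$ to second order, and use $\epsilon\kappa^2=\xi^2-1$. Up to a constant, the exponent in (A.2) becomes
$$-\tfrac12\,\mathrm{tr}\big(\eta+\xi(\tilde u+u')\big)^2+\mathrm{tr}\,\tilde uu'+O(N^{-1/2}).$$

We only need finitely many derivatives at $u=u'=0$. Near $\tau=1$ they insert factors bounded by polynomials in $\eta$. Elsewhere they change the powers of $N$ and of $\det\tau$ by fixed amounts, and that region remains exponentially small. Laplace's method therefore applies to each derivative. After normalizing the vacuum, (A.2) tends to
$$\int dU\,e^{\mathrm{tr}\,U^\dagger uUu'}\,P(\Gamma_*),\qquad\Gamma_*=\begin{pmatrix}\xi&\epsilon\kappa U\\ \kappa U^\dagger&\xi\end{pmatrix}.$$

This limit is finite, which proves (i). The pairing (A.1) becomes $\kappa^2U^a_d(U^\dagger)^c_b$. Together with the exponential, this is the Fock inner product with every oscillator of the ket conjugated by $U$. The Haar integral projects onto singlets, which proves (ii).

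## Appendix B. Long Words

We prove Lemma 2. Norms of tensors include a sum over all components.

**Multiplication by $Z$.** Suppose the components $t_j(Z)$ of a vector are linear combinations of products of $c$ minors of $Z$. Then
$$\sum_i\Big\|\sum_jZ_{ij}t_j\Big\|^2=N\|t\|^2+\sum_{j,k}\langle t_k,E_{jk}t_j\rangle\le(N+c)\|t\|^2,\qquad E_{jk}=\sum_iZ_{ij}\frac{\partial}{\partial Z_{ik}}. \tag{B.1}$$
To see the inequality, note that the $E_{jk}$ generate $gl(N)$. Products of $c$ minors contain only representations $R$ with at most $c$ columns. The second term is the expectation value of the split Casimir on $\mathbb C^N\otimes R$. Its eigenvalues are the contents of the boxes that can be added to $R$, and these are at most $c$. The same bound holds for multiplication on the right.

**No factor $\mathrm{Tr}\,z^j$.** Let the monomial have $L$ open strings, $\mu$ letters $y$ or $\theta$, and $d$ letters $z$. Then $[\![G]\!]$ is $N^{-\mu/2}$ times the contraction of $\mu$ matrices $Y$ or $\Theta$ with a tensor $T(Z)$. Integrating over $Y$ and $\Theta$ gives
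$$\|[\![G]\!]\|^2\le\mu!\,N^{-\mu}\|T\|^2.$$

The tensor $T$ is obtained by $d$ matrix multiplications by $z$ from
$$\mathbf 1^{\otimes(\mu-L)}\otimes T_0,\qquad T_0=[\![f\,\varphi^{\otimes L}\otimes\bar\varphi^{\otimes L}]\!],$$
where the $U(p)$ indices are fixed. The components of $T_0$ are combinations of products of $p$ minors, one from each flavor of fermion.

Also $N^{-L}\|T_0\|^2=O(1)$. Indeed, this is the squared norm of a monomial with $L$ one letter strings built from independent copies of $y$, and Appendix A applies to it unchanged.

Each multiplication by $z$ adds one minor. Applying (B.1) $d$ times gives
$$\|T\|^2\le N^{\mu-L}\|T_0\|^2\prod_{i=0}^{d-1}\Big(1+\frac{p+i}{N}\Big).$$
The product is bounded for $d\le2N^{1/4}$, which proves the first bound.

**One factor $\mathrm{Tr}\,z^j$.** Write
$$(\mathrm{Tr}\,z^j)\,T=N^{-1/2}\sum_{a,b}Z^a_b\,(z^{j-1})^b_a\,T.$$
On polynomials of degree at most $K$, the gradient has squared norm at most $K$. Taking the adjoint gives
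$$\Big\|\sum_\alpha Z_\alpha t_\alpha\Big\|^2\le K\sum_\alpha\|t_\alpha\|^2$$
whenever all $t_\alpha$ have degree below $K$. Here we may take $K=pN+d$. The previous estimate applies to $z^{j-1}\otimes T$, with one extra factor of $N$, which cancels the prefactor $N^{-1}$. The squared norm is therefore $O(N)$, which proves the second bound.
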